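\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\rd}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Maximum a posteriori estimators are well-defined for transformed and conditioned Gaussian priors}
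\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove change-of-variables and coarea formulae for maximum a posteriori (MAP) estimators in Hilbert spaces. They cover nonlinear images of Gaussian measures under maps whose derivative is a trace-class perturbation of an isometry, and Gaussian measures conditioned on finitely many exact nonlinear observations. In both cases generalised MAP estimators exist and are the minimisers of a Tikhonov functional corrected by a determinant.

They are strong MAP estimators for all such maps if and only if the covariance eigenvalues satisfy $k^2\lambda_k\to0$, that is, the prior is smoother than Brownian motion. At Brownian regularity the Onsager--Machlup functional contains a further term, the squared L\'evy mean curvature of the support. The trace-class condition cannot be dropped, and log-normal posteriors have no MAP estimator.
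\end{abstract}

\tableofcontents

\section{Introduction}

Let $Y$ be a separable Hilbert space and $\nu$ a prior probability measure on $Y$. In a Bayesian inverse problem, the data enter through a potential $\Phi\colon Y\to\R$ and produce the posterior
\begin{equation}\label{eq:post}
\frac{\rd\mu^y}{\rd\nu}(x)=Z^{-1}\exp(-\Phi(x)).
\end{equation}
We study the most likely points of $\mu^y$. Since no Lebesgue density is available, these are defined through the masses of the open balls $B_\delta(x)$.

\begin{notation}
We write $\mathfrak R_\delta(x)=\mu^y(B_\delta(x))/\sup_{x'\in Y}\mu^y(B_\delta(x'))$.
\end{notation}

\begin{definition}\label{def:modes}
\begin{enumerate}[label=(\alph*)]
\item A point $x$ is a \emph{strong MAP estimator} if $\mathfrak R_\delta(x)\to1$ as $\delta\searrow0$ \citep{DLSV}.
\item It is a \emph{generalised MAP estimator} if for each null sequence $(\delta_n)$ there are $x_n\to x$ with $\mathfrak R_{\delta_n}(x_n)\to1$ \citep{CHKP}.
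\item A family $(x^\delta)_{\delta>0}$ is an \emph{asymptotic maximising family} (AMF) if $\mathfrak R_\delta(x^\delta)\to1$ \citep{KW}.
\item A function $I\colon Y\to(-\infty,\infty]$, $I\not\equiv\infty$, is an \emph{Onsager--Machlup (OM) functional} if there are $c_\delta>0$ with $\mu^y(B_\delta(x))/c_\delta\to e^{-I(x)}$ for every $x\in Y$.
\end{enumerate}
\end{definition}

Suppose that $\nu$ is a centred Gaussian measure with Cameron--Martin norm $|\cdot|_E$. \citet[Conjecture 2.3]{KW} asked whether strong MAP estimators then exist and agree both with the limit points of AMFs and with the minimisers of $\Phi+\frac12|\cdot|_E^2$. They proved this in Hilbert spaces and for diagonal priors on $\ell^p$. \citet{Lambley} proved it in all separable Banach spaces.

Often, however, a Gaussian measure $\mu$ is only the starting point of a model. It is pushed through a nonlinear map $T$, such as a link function or a normalising flow, or it is conditioned on a constraint $G(u)=y$. The result need not have a density with respect to any Gaussian measure. Two questions arise:
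\begin{itemize}
\item Do MAP estimators survive these two operations?
\item If so, which functional do they minimise?
\end{itemize}
In $\R^n$ both answers are given by a Jacobian. We show that, in the generalised sense, this remains true in infinite dimensions. The functionals are
\begin{align}
J(Tz)&=\Phi(Tz)+\tfrac12|z|_E^2+\tfrac12\log\det\big(T'(z)^*T'(z)\big),\label{eq:JT}\\
J(x)&=\Phi(x)+\tfrac12|x|_E^2+\tfrac12\log\det\big(G'(x)G'(x)^*\big),\qquad G(x)=y,\label{eq:JG}
\end{align}
with $J=\infty$ at all other points. The determinant in \eqref{eq:JT} is a Fredholm determinant. The adjoints refer to the ambient inner products, not to that of $E$.

\subsection{Why a new theory is needed}

The paper makes three contributions.
\begin{enumerate}
\item It establishes \eqref{eq:JT} and \eqref{eq:JG} for every non-degenerate centred Gaussian measure on a Hilbert space, together with the existence of generalised MAP estimators (Theorems \ref{thm:T} and \ref{thm:G}).
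\item It determines exactly for which Gaussian measures these are always strong MAP estimators, and computes the OM functional in the borderline case (Theorem \ref{thm:threshold}).
\item It shows that the trace-class hypothesis behind \eqref{eq:JT} is needed (Propositions \ref{prop:nec} and \ref{prop:lognormal}).
\end{enumerate}

The existing arguments do not reach these results, for the following reasons.
\begin{itemize}
\item They treat the posterior as a continuous reweighting of a measure for which Anderson's inequality holds. A measure carried by a curved manifold has no such description.
\item Linearising $T$ changes the radius of a ball by $O(\delta^2)$. For Brownian motion in $L^2$, where $\log\mu(B_\delta(0))\sim-1/(8\delta^2)$, this can change its mass by an unbounded factor.
\item The equivalence conjectured in \citet{KW} is false in the present setting. Remark \ref{rem:example} gives a measure without strong MAP estimators, all of whose AMFs converge to a point that does not minimise its OM functional.
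\end{itemize}

\subsection{Related Work}

The Gaussian theory is due to \citet{DLSV}, \citet{Kretschmann}, \citet{KW} and \citet{Lambley}. Product priors are treated by \citet{ABDH} and \citet{AKLS}, and the notions of mode are classified by \citet{KLS}. Recently \citet{LST} studied the radial projection of a Gaussian measure onto the unit sphere. That map is not injective and lies outside our setting.

Determinants and traces appear in the OM functionals of certain stochastic equations \citep{DZ,CMN,MWZ}. In those works the law is absolutely continuous with respect to a Gaussian measure. For linear maps, our ball estimate is a version of the comparison theorem of \citet{Li} and \citet{GHT}.

For exact observations, \citet{CHOS} compare the \emph{prior} masses of balls centred on the constraint set, which leads to minimising $|\cdot|_E$ there. \citet{DPC} showed on finite-dimensional manifolds that the modes of the conditional measure itself are different, because of a Jacobian. Theorem \ref{thm:G} is the infinite-dimensional counterpart of their result. The threshold and the curvature term of Theorem \ref{thm:threshold} have no analogue in finite dimensions.

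Our proof uses three ideas from elsewhere. Exponential tilting of small balls goes back to \citet{Sytaya}. The substitution in Lemma \ref{lem:laplace} is of the type studied by \citet{Ramer} and used for sampling by \citet{RTO}. That smooth maps preserve the convexity of small balls was observed by \citet{Polyak}.

\subsection{Structure of this paper}

Section \ref{sec:main} states the results and reduces them to three conditions on ball masses. Section \ref{sec:chart} proves the central estimate. Sections \ref{sec:proofs}, \ref{sec:threshold} and \ref{sec:nec} treat existence, the threshold and necessity, in this order. Standard facts are listed in Appendix \ref{app}.

\section{Existence of maximum a posteriori estimators}\label{sec:main}

We write $\norm\cdot_1$ for the trace norm and use primes for Fr\'echet derivatives.

\begin{assumption}\label{ass:gen}
$H$ is an infinite-dimensional separable Hilbert space and $\mu=\mathcal N(0,Q)$ on $H$. Here $Qe_k=\lambda_ke_k$ for an orthonormal basis $(e_k)$, with $\lambda_1\ge\lambda_2\ge\dots>0$. We set $|u|_E^2=\sum_k\ip u{e_k}^2/\lambda_k\in[0,\infty]$ and $E=\{|\cdot|_E<\infty\}$. The potential $\Phi$ is continuous, and $\Phi+\eta\norm\cdot^2$ is bounded below for every $\eta>0$.
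\end{assumption}

The conditions on $\Phi$ are those of \citet{Lambley}. The prior $\nu$ is of one of two kinds.

\begin{assumption}[transformed prior]\label{ass:T}
$\nu=T_\#\mu$, where $T\colon H\to Y$ is $C^1$ and, for some $\Lambda\ge1$ and all $u,w$,
\begin{equation}\label{eq:T}
\begin{gathered}
\Lambda^{-1}\norm{u-w}\le\norm{Tu-Tw}\le\Lambda\norm{u-w},\\
\norm{T'(u)-T'(w)}_1\le\Lambda\norm{u-w},\qquad\norm{T'(u)^*T'(u)-\Id}_1\le\Lambda.
\end{gathered}
\end{equation}
\end{assumption}

\begin{assumption}[conditioned prior]\label{ass:G}
$Y=H$, and $G\colon H\to\R^d$ has a bounded Lipschitz derivative. The set $M=G^{-1}(y)$ is non-empty, and $G'QG'^*\ge c\,\Id$ on $M$ for some $c>0$. The prior $\nu$ is $\mu$ conditioned on $G=y$, that is, the normalised surface measure constructed in Lemma \ref{lem:surface}.
\end{assumption}

\begin{remark}
Assumption \ref{ass:T} holds for finite compositions of layers $u\mapsto u+\sum_jb_j\tanh\ip{a_j}u$ with $\sum_j\norm{b_j}\norm{a_j}<1$ and $\sum_j\norm{b_j}\norm{a_j}^2<\infty$. The vectors $b_j$ need not lie in $E$. Assumption \ref{ass:G} holds for Wiener measure on $L^2(0,1)$ and $G(u)=\int_0^1f(u(t))\,\rd t$, if $f'$ is Lipschitz and lies between two positive constants.
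\end{remark}

\begin{definition}\label{def:char}
A functional $J$ \emph{characterises the MAP estimators} of $\mu^y$ if the following holds.
\begin{enumerate}[label=(\alph*)]
\item For $x\in Y$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $x$ is a limit point, as $\delta\searrow0$, of some AMF;
\item $x$ minimises $J$;
\item $x$ is a generalised MAP estimator.
\end{enumerate}
\item Such points exist, and every AMF has a convergent subsequence along every null sequence of radii.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:T}
Under Assumptions \ref{ass:gen} and \ref{ass:T}, the functional \eqref{eq:JT} characterises the MAP estimators of $\mu^y$.
\end{theorem}

\begin{theorem}\label{thm:G}
Under Assumptions \ref{ass:gen} and \ref{ass:G}, the functional \eqref{eq:JG} characterises the MAP estimators of $\mu^y$.
\end{theorem}

Both theorems are proved in Section \ref{sec:proofs}. The first shows that minimising $\Phi\circ T+\frac12|\cdot|_E^2$ over the latent variable does not in general give a MAP estimator of $\mu^y$. The second shows that, for exact data, MAP estimators can depend on the ambient inner product.

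For the next result, recall the Laplacian of \citet{Levy},
\[
\Delta_LT(z)=\lim_{n\to\infty}\frac1n\sum_{k=1}^nT''(z)(e_k,e_k),
\]
where the limit is taken in norm. The length of the \emph{L\'evy mean curvature} of the support is
\[
\kappa(Tz)=\operatorname{dist}\big(\Delta_LT(z),\operatorname{ran}T'(z)\big),\qquad\text{respectively}\qquad
\kappa(x)=\big|(G'(x)G'(x)^*)^{-1/2}\Delta_LG(x)\big|.
\]

\begin{theorem}\label{thm:threshold}
In the setting of either Theorem \ref{thm:T} or Theorem \ref{thm:G}, the following holds.
\begin{enumerate}[label=(\alph*)]
\item If $k^2\lambda_k\to0$, then $J$ is an OM functional and its minimisers are exactly the strong MAP estimators.
\item If $k^2\lambda_k\not\to0$, there is a smooth admissible $T$, respectively $G$, for which $\mu^y$ with $\Phi=0$ has no strong MAP estimator.
\item Let $k^2\lambda_k\to\ell\in(0,\infty)$. Suppose that $T$, respectively $G$, is $C^2$ and that its L\'evy Laplacian exists on $E$. Then
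\[
I=J+\frac{\pi^2\ell}{32}\,\kappa^2
\]
is an OM functional, where $I=\infty$ wherever $J=\infty$. The strong MAP estimators are the minimisers of $J$ at which $\kappa$ vanishes.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:threshold}. For Wiener measure on $L^2(0,1)$ we have $\ell=\pi^{-2}$, so the additional term is $\kappa^2/32$.

\subsection{Proof strategy}

The main task is to estimate the Gaussian measure of a slightly deformed ball up to a factor $1+o(1)$, uniformly in its centre. We proceed as follows.
\begin{enumerate}[label=(\roman*)]
\item Replace the indicator of the ball by a Gaussian window $\exp(-\frac\theta2\norm{\cdot-x}^2)$, whose integral can be computed by a change of variables.
\item Show that the nonlinear part of $T$ may be replaced in this integral by a constant vector $a$ of size $O(\delta^2)$. Its mean is not negligible, but its fluctuations are.
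\item Return to the ball, using that its mass is log-concave in the squared radius.
\item Move the centre of the ball by $a$. This is allowed for generalised MAP estimators. For strong ones the centre is fixed, and this can cost a factor $\exp(-\theta\norm a^2/2)$. The threshold comes from the size of $\theta\delta^4$.
\end{enumerate}

\subsection{A framework for proving existence of MAP estimators}

\begin{condition}\label{cond}
Let $c_\delta>0$, and let $J\colon Y\to(-\infty,\infty]$ be finite somewhere. Below, $(\delta_n)$ is any null sequence.
\begin{enumerate}[label=(C\arabic*)]
\item If $\liminf_n\mu^y(B_{\delta_n}(x_n))/c_{\delta_n}>0$, then $(x_n)$ has a convergent subsequence.
\item If $x_n\to x$, then $\limsup_n\mu^y(B_{\delta_n}(x_n))/c_{\delta_n}\le e^{-J(x)}$.
\item If $J(x)<\infty$, there are $x^\delta\to x$ with $\mu^y(B_\delta(x^\delta))/c_\delta\to e^{-J(x)}$.
\end{enumerate}
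\end{condition}

The next statement is the usual argument of $\Gamma$-convergence.

\begin{proposition}\label{prop:shell}
Under Condition \ref{cond}, $J$ characterises the MAP estimators of $\mu^y$. Moreover, $x$ is a strong MAP estimator if and only if $\mu^y(B_\delta(x))/c_\delta\to e^{-\min J}$.
\end{proposition}

\begin{proof}
Let $S_\delta=\sup_x\mu^y(B_\delta(x))/c_\delta$. By (C3), $\liminf S_\delta\ge e^{-\inf J}>0$. Take any AMF and any null sequence. By (C1), the AMF converges to some $\bar x$ along a subsequence. By (C2), $\limsup S_{\delta_n}\le e^{-J(\bar x)}$ along this subsequence. Hence $\bar x$ minimises $J$. As the null sequence was arbitrary, $S_\delta\to e^{-\min J}$, which gives the last claim.

By (C2) again, limit points of AMFs and generalised MAP estimators minimise $J$. Conversely, for a minimiser $x$, the family in (C3) is an AMF that converges to $x$.
\end{proof}

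\section{Small balls in a chart}\label{sec:chart}

\begin{notation}
For $0<\delta^2<\tr Q$ define $\theta=\theta(\delta)>0$, $\rho_k$ and $v$ by
\begin{equation}\label{eq:theta}
\delta^2=\sum_k\frac{\lambda_k}{1+\theta\lambda_k},\qquad\rho_k=\frac{\theta\lambda_k}{1+\theta\lambda_k},\qquad v=\frac12\sum_k\rho_k^2.
\end{equation}
As $\delta\searrow0$, each of $\theta$, $v$ and $\theta\delta^2=\sum_k\rho_k$ tends to infinity. For finite $F\subset\N$, let $H_F$ be the closed span of $\{e_k:k\notin F\}$. Let $\mu_F=\mathcal N(0,Q_F)$ be the marginal of $\mu$ on $H_F$, and put
\[
E_F=E\cap H_F,\qquad b_\delta^F=\mu(B_\delta(0))\prod_{k\in F}(\theta\lambda_k)^{1/2}.
\]
\end{notation}

\begin{definition}
A \emph{$\Lambda$-chart} consists of a set $F\subset\N\cap[1,\Lambda]$, a base point $z\in H_F$, and a $C^1$ map $T\colon U\to Y$ that satisfies \eqref{eq:T} on $U=\{u\in H_F:\norm{u-z}<1/\Lambda\}$. For $x\in B_\delta(Tz)$ we set
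\[
m(\delta,x)=\mu_F\{u\in U:\norm{Tu-x}<\delta\}.
\]
\end{definition}

In this section $C$ denotes constants that depend only on $\Lambda$ and $\mu$, and $\delta$ is small in terms of $\Lambda$ and $\mu$. Let $A=T'(z)$ and $A^+=(A^*A)^{-1}A^*$, so that $A^+A=\Id$ and $\norm{A^+}\le\Lambda$. Fix a smooth radial function $\chi$ with values in $[0,1]$, equal to $1$ on $\{\norm w\le3\Lambda\}$ and to $0$ on $\{\norm w\ge4\Lambda\}$. Define
\[
R(w)=\chi(w/\delta)\big(T(z+w)-Tz-Aw\big),\qquad r(b)=R(A^+b-z),\quad b\in Y.
\]
By \eqref{eq:T} and the product rule, $R'$ is $C$-Lipschitz in the operator norm, and
\begin{equation}\label{eq:r}
\norm R,\ \norm r\le C\delta^2,\qquad\norm{R'}_1,\ \norm{r'}_1\le C\delta.
\end{equation}
Next, put
\[
K=AQ_FA^*,\qquad\varrho=\theta K(\Id+\theta K)^{-1},\qquad p=Az+x-Tz,
\]
and let $\zeta\sim\mathcal N(0,\varrho/\theta)$ in $Y$. By \eqref{eq:r} and the contraction principle, there is a unique $a\in Y$ with
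\begin{equation}\label{eq:a}
a=\EE\,r\big(\varrho(p-a)+\zeta\big),\qquad\text{and}\qquad\norm a\le C\delta^2.
\end{equation}
Finally, let $q(b)=\theta\ip{(\Id-\varrho)b}b$ and $D=D(\delta,x)=q(p-a)$. Minimising a quadratic function gives the equivalent form
\begin{equation}\label{eq:D}
D=\min_{h\in E_F}\Big\{|h|_E^2+\theta\norm{A(h-z)-(x-Tz-a)}^2\Big\}.
\end{equation}

\begin{proposition}\label{prop:main}
For every $\Lambda$-chart and every $x\in B_\delta(Tz)$ the following holds.
\begin{enumerate}[label=(\alph*)]
\item There is $h\in E_F$ with $|h|_E^2\le D$ and $\norm{h-z}\le\Lambda(2\delta+\sqrt{D/\theta})$.
\item $m(\delta,x)\le C\,b_\delta^F\,e^{-D/3}$.
\item Consider $\delta_n\to0$, $\Lambda$-charts with the same $F$, and admissible points $x_n$. If $\norm{A_n^*A_n-A^*A}_1\to0$, then
\[
m(\delta_n,x_n)/b_{\delta_n}^F=\det(A^*A)^{-1/2}e^{-D_n/2}+o(1).
\]
\item If $z\in E_F$, there is $x^\delta$ with $\norm{x^\delta-Tz}\le C\delta^2$ and $D(\delta,x^\delta)\le|z|_E^2$.
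\end{enumerate}
\end{proposition}

The proof rests on two lemmas about the map
\[
\Psi(u)=Au+r(Au)-p=A(u-z)+R(u-z)-(x-Tz),\qquad u\in H_F.
\]

\begin{lemma}\label{lem:convex}
The function $P(s)=\mu_F\{\norm\Psi^2<s\}$ is log-concave on $\R$, and $P(\delta^2)=m(\delta,x)$.
\end{lemma}

\begin{proof}
Each of the inequalities $\norm{\Psi(u)}<\delta$ and $\norm{Tu-x}<\delta$ forces $\norm{u-z}<3\Lambda\delta$. There $\Psi(u)=Tu-x$, which gives the second claim.

The gradient of $\frac12\norm\Psi^2$ is $\Psi'^*\Psi$. For $u,w\in B_{5\Lambda\delta}(z)$ we have $\norm{\Psi(w)}\le C\delta$, and so
\begin{align*}
&\ip{\Psi'(u)^*\Psi(u)-\Psi'(w)^*\Psi(w)}{u-w}\\
&\quad=\ip{\Psi(u)-\Psi(w)}{\Psi'(u)(u-w)}+\ip{\Psi(w)}{(R'(u-z)-R'(w-z))(u-w)}\\
&\quad\ge(\Lambda^{-2}-C\delta)\norm{u-w}^2\ge0.
\end{align*}
Where $\norm{u-z}>4\Lambda\delta$, the map $\Psi$ is locally affine. Thus $\norm\Psi^2$ is locally convex, hence convex. The first claim now follows from (F1) in Appendix \ref{app}.
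\end{proof}

For $\vartheta>0$ let
\[
L(\vartheta)=\int e^{-\vartheta\norm\Psi^2/2}\,\rd\mu_F.
\]

\begin{lemma}\label{lem:laplace}
Let $|\tau|\le\frac12$, $\tilde\theta=(1+\tau)\theta$ and $t=\tau\sqrt v$. Then
\[
\Big|\log L(\tilde\theta)+\tfrac12\log\det(\Id+\tilde\theta K)+\tfrac12D\Big|\le|\tau|D+C\delta(1+D+t^2).
\]
\end{lemma}

\begin{proof}
Choose an orthonormal eigenbasis of $K$ in $Y$, with eigenvalues $s_j\ge0$. Let $\tilde\varrho$, $\tilde q$, $\tilde\zeta$ be defined like $\varrho$, $q$, $\zeta$, with $\tilde\theta$ in place of $\theta$. We realise $\zeta_j=(\varrho_j/\theta)^{1/2}\xi_j$ and $\tilde\zeta_j=(\tilde\varrho_j/\tilde\theta)^{1/2}\xi_j$ with the same independent standard normal variables $\xi_j$. The vector $a$ is kept fixed throughout. Put
\[
\tilde D=\tilde q(p-a),\qquad\Xi=2\tilde\theta^{1/2}\,\norm{r(\tilde\varrho(p-a)+\tilde\zeta)-a}.
\]
Comparing coordinates shows that $|\tilde D-D|\le|\tau|D$.

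\medskip\noindent\textbf{Step 1:} We have
\begin{equation}\label{eq:step1}
\Big|\log L(\tilde\theta)+\tfrac12\log\det(\Id+\tilde\theta K)+\tfrac12\tilde D\Big|\le C\delta+\delta\tilde D+\log\EE e^{\Xi^2/\delta}.
\end{equation}
Note that $L(\tilde\theta)$ is the integral of $\exp(-\frac{\tilde\theta}2\norm{b+r(b)-p}^2)$ against $\mathcal N(0,K)(\rd b)$. First replace $K$ by a finite-rank spectral truncation, with range $V$. For $b\in V$ and $g=p-r(b)$, completing the square gives
\[
\tilde\theta\norm{b-g}^2+\sum_{s_j>0}\frac{b_j^2}{s_j}=\sum_{s_j>0}\frac{\tilde\theta}{\tilde\varrho_j}(b_j-\tilde\varrho_jg_j)^2+\tilde q(g).
\]
By \eqref{eq:r}, the map $b\mapsto b-\tilde\varrho(p-r(b))$ is a diffeomorphism of $V$, and its Jacobian determinant lies in $[e^{-C\delta},e^{C\delta}]$. Substituting it, we obtain
\[
L(\tilde\theta)=e^{O(\delta)}\det(\Id+\tilde\theta K)^{-1/2}\,\EE\exp\big(-\tfrac12\tilde q(p-r(b))\big),
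\]
where $b$ is now the random solution of $b=\tilde\varrho(p-r(b))+\tilde\zeta$. This solution differs from $\tilde\varrho(p-a)+\tilde\zeta$ by $-\tilde\varrho(r(b)-a)$. Since $r$ is $\frac12$-Lipschitz, it follows that $\tilde\theta^{1/2}\norm{r(b)-a}\le\Xi$. As $\tilde q\le\tilde\theta\norm\cdot^2$, we get
\[
\tfrac12|\tilde q(p-r(b))-\tilde D|\le\tilde D^{1/2}\Xi+\tfrac12\Xi^2\le\delta\tilde D+\Xi^2/\delta.
\]
Together with $\EE e^{-\Xi^2/\delta}\ge1/\EE e^{\Xi^2/\delta}$, this proves \eqref{eq:step1} for the truncation. Every term converges as the truncation is removed, because $r$ is bounded and continuous.

\medskip\noindent\textbf{Step 2:} We have $\EE\Xi\le C\delta(1+\sqrt D+|t|)$.

By the Poincar\'e inequality (F2) and \eqref{eq:r}, the vector $r(\tilde\varrho(p-a)+\tilde\zeta)$ is within $C\delta\theta^{-1/2}$ of its mean in $L^2$. By \eqref{eq:a}, this mean is within
\[
C\delta\big(\norm{(\tilde\varrho-\varrho)(p-a)}+\EE\norm{\tilde\zeta-\zeta}\big)
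\]
of $a$. Since $|\tilde\varrho_j-\varrho_j|\le1-\varrho_j$, the first term in the bracket is at most $\sqrt{D/\theta}$. For the second we use
\[
\big|(\tilde\varrho_j/\tilde\theta)^{1/2}-(\varrho_j/\theta)^{1/2}\big|\le C|\tau|\theta^{-1/2}\varrho_j.
\]
The non-zero eigenvalues of $K$ are those of $Q_F^{1/2}A^*AQ_F^{1/2}\le\Lambda^2Q_F$. Hence $\sum_j\varrho_j^2\le Cv$, and $\EE\norm{\tilde\zeta-\zeta}\le C|t|\theta^{-1/2}$.

\medskip\noindent\textbf{Step 3:} As a function of $\xi$, the variable $\Xi$ is $C\delta$-Lipschitz. Gaussian concentration (F2) gives $\EE\exp(2(\Xi-\EE\Xi)^2/\delta)\le1+C\delta$. By Step 2, $\log\EE e^{\Xi^2/\delta}\le C\delta(1+D+t^2)$. Inserting this into \eqref{eq:step1} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
For (a), take the minimiser in \eqref{eq:D}. For (d), let $a_*=\EE r(\varrho Az+\zeta)$ and $x^\delta=Tz+a_*$. Then $p=Az+a_*$, so $a_*$ solves \eqref{eq:a}, and we may take $h=z$ in \eqref{eq:D}. It remains to prove (b) and (c).

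\medskip\noindent\textbf{Step 1: the determinant.}
Let $L_0(\vartheta)=\det(\Id+\vartheta Q)^{-1/2}$ and $\Pi=\vartheta Q_F(\Id+\vartheta Q_F)^{-1}$. Then $\det(\Id+\vartheta K)^{-1/2}=L_0(\vartheta)N(\vartheta)$, where
\[
N(\vartheta)=\det\big(\Id+\Pi^{1/2}(A^*A-\Id)\Pi^{1/2}\big)^{-1/2}\prod_{k\in F}(1+\vartheta\lambda_k)^{1/2}.
\]
The operator in this determinant has spectrum in $[\Lambda^{-2},\Lambda^2]$, and it is within $\Lambda$ of $\Id$ in trace norm. Therefore $N(\vartheta)/\prod_{k\in F}(\vartheta\lambda_k)^{1/2}$ lies in $[1/C,C]$ for $\vartheta\ge1$. Since $\Pi\to\Id$ strongly as $\vartheta\to\infty$, this quotient tends to $\det(A^*A)^{-1/2}$ in the situation of (c), by (F4).

\medskip\noindent\textbf{Step 2: a log-concave density.}
We have $\int e^{-\vartheta s/2}P(s)\,\rd s=2L(\vartheta)/\vartheta$. By Lemma \ref{lem:convex},
\[
f(w)=\sqrt v\,e^{-\theta s/2}P(s)/L(\theta),\qquad s=\delta^2+2w\sqrt v/\theta,
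\]
is thus a log-concave probability density, and
\begin{equation}\label{eq:f0}
m(\delta,x)=f(0)\,v^{-1/2}e^{\theta\delta^2/2}L(\theta).
\end{equation}
Markov's inequality gives $f(0)\le\sqrt v$. If $W$ has density $f$, then, in the notation of Lemma \ref{lem:laplace},
\[
\EE e^{-tW}=\frac{e^{\tau\theta\delta^2/2}}{1+\tau}\,\frac{L(\tilde\theta)}{L(\theta)}.
\]
Using that lemma and $\theta\delta^2=\sum_k\rho_k$, we find
\begin{equation}\label{eq:mgf}
\log\EE e^{-tW}=\frac12\sum_k\big(\tau\rho_k-\log(1+\tau\rho_k)\big)+\log\frac{N(\tilde\theta)}{(1+\tau)N(\theta)}+O\big(|\tau|D+\delta(1+D+t^2)\big).
\end{equation}
The first term on the right equals $\frac12t^2(1+O(\tau))$ and is at least $t^2/3$.

\medskip\noindent\textbf{Step 3: part (c) when $D_n$ is bounded.}
For fixed $t$ we have $\tau\to0$, so \eqref{eq:mgf} tends to $t^2/2$. Hence $W$ converges in law to $\mathcal N(0,1)$, and $f(0)\to(2\pi)^{-1/2}$ by (F3). Now \eqref{eq:f0} and Lemma \ref{lem:laplace} with $\tau=0$ give
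\[
m(\delta_n,x_n)\sim(2\pi v)^{-1/2}e^{\theta\delta_n^2/2}L_0(\theta)\,N(\theta)\,e^{-D_n/2}.
\]
The special case $F=\emptyset$, $T=\Id$, $x=z=0$ reads
\begin{equation}\label{eq:sytaya}
\mu(B_\delta(0))\sim(2\pi v)^{-1/2}e^{\theta\delta^2/2}L_0(\theta).
\end{equation}
Dividing the two relations and using Step 1 proves the claim.

\medskip\noindent\textbf{Step 4: part (b).}
By \eqref{eq:mgf} and Step 1, there is a constant $C_1$ such that
\[
\log\big(\EE e^{tW}\,\EE e^{-tW}\big)\ge t^2/2-C_1(1+D),\qquad0\le t\le\sqrt v/2.
\]
Let $t^2=2C_1(1+D)+2$. If $t\le\sqrt v/2$, the product above exceeds $2$, and (F3) yields $f(0)\le Ct$. Otherwise $f(0)\le\sqrt v\le2t$. In both cases \eqref{eq:f0}, \eqref{eq:sytaya} and Lemma \ref{lem:laplace} give
\[
m(\delta,x)\le C\,b_\delta^F\,(1+D)^{1/2}e^{-(1/2-C\delta)D}\le C\,b_\delta^F\,e^{-D/3}.
\]
This bound also proves (c) along subsequences with $D_n\to\infty$, and therefore in general.
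\end{proof}

Bounded subsets of $E$ are relatively compact in $H$, and $|\cdot|_E$ is lower semicontinuous. Part (a) therefore has the following consequences for base points $z_n$ and radii $\delta_n\to0$:
\begin{equation}\label{eq:lsc}
\begin{gathered}
\norm{z_n}\le C(1+\sqrt{D_n}),\qquad\sup_nD_n<\infty\ \Longrightarrow\ (z_n)\text{ is relatively compact},\\
z_n\to z\ \Longrightarrow\ \liminf_nD_n\ge|z|_E^2.
\end{gathered}
\end{equation}

\section{Existence: Proof of Theorems \ref{thm:T} and \ref{thm:G}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:T}]
The constant $Z$ is finite by Fernique's theorem. We verify Condition \ref{cond} with $c_\delta=\mu(B_\delta(0))/Z$ and then apply Proposition \ref{prop:shell}.

If $\nu(B_\delta(x))>0$, choose $z$ with $\norm{Tz-x}<\delta$. Near $z$, the map $T$ is a $\Lambda$-chart with $F=\emptyset$. Since $T$ is globally bi-Lipschitz, $\nu(B_\delta(x))=m(\delta,x)$ for small $\delta$.

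(C1). By \eqref{eq:lsc}, $\norm x\le C(1+\sqrt D)$. Taking $\eta$ small in Assumption \ref{ass:gen} gives $e^{-\Phi}\le Ce^{D/12}$ on $B_\delta(x)$. Proposition \ref{prop:main}(b) then yields
\[
\mu^y(B_\delta(x))\le Cc_\delta e^{-D/4}.
\]
So under the hypothesis of (C1) the numbers $D_n$ are bounded. By \eqref{eq:lsc}, $(z_n)$ has a convergent subsequence, and hence so has $(x_n)$.

(C2). We may assume that all balls have positive mass. Then $(z_n)$ is a Cauchy sequence, and its limit $z$ satisfies $Tz=x$. By \eqref{eq:T}, $T'(z_n)\to T'(z)$ in trace norm. The claim follows from Proposition \ref{prop:main}(c), from \eqref{eq:lsc} and from the continuity of $\Phi$.

(C3). For $z\in E$ take $x^\delta$ from Proposition \ref{prop:main}(d). Then $D\to|z|_E^2$ by \eqref{eq:lsc}, and Proposition \ref{prop:main}(c) applies.
\end{proof}

For exact observations we first construct the conditional measure, a surface measure in the sense of \citet{AM}. For $F\subset\N$ with $|F|=d$, let $\partial_FG$ be the matrix with columns $G'e_k$, $k\in F$. Let $\varphi_F$ be the density of $\bigotimes_{k\in F}\mathcal N(0,\lambda_k)$, regarded as a function on $H_F^\perp$.

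\begin{lemma}\label{lem:surface}
Under Assumption \ref{ass:G} there are $\Lambda,\eta,c'>0$ and a non-zero measure $\sigma$ on $M$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Each $x_0\in M$ equals $Tz$ for a $\Lambda$-chart with $|F|=d$ and $T(u)=u+g(u)$, where $g$ takes values in $H_F^\perp$. Moreover, $M\cap B_\eta(x_0)\subset T(U)\subset M$ and $|\det\partial_FG|\ge c'$ on $T(U)$.
\item For Borel sets $B\subset B_\eta(x_0)$,
\begin{equation}\label{eq:sigma}
\sigma(B)=\int_U\mathbf 1_B(Tu)\,\omega(u)\,\mu_F(\rd u),\qquad\omega(u)=\frac{\varphi_F(g(u))}{|\det\partial_FG(Tu)|}.
\end{equation}
\item On $B_\eta(x_0)$, the measure $\sigma$ is the limit as $\varepsilon\searrow0$ of the unnormalised posteriors $(2\pi\varepsilon^2)^{-d/2}e^{-|G-y|^2/2\varepsilon^2}\mu$. The limit is tested against bounded continuous functions supported in this ball.
\item $\int e^{\beta\norm x^2}\sigma(\rd x)<\infty$ for some $\beta>0$.
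\end{enumerate}
\end{lemma}

We set $\nu=\sigma/\sigma(M)$.

\begin{proof}
Let $P_n$ be the projection onto $e_1,\dots,e_n$. Since $G'$ is bounded, $G'P_nG'^*\ge(c/2\lambda_1)\Id$ on $M$ for some $n$. By the Cauchy--Binet formula, each $x_0\in M$ has a set $F\subset\{1,\dots,n\}$ with $|\det\partial_FG(x_0)|\ge2c'$, where $c'$ does not depend on $x_0$.

Consider the map that sends $x$ to $G(x)$ together with the $H_F$-component of $x$. Its derivative is Lipschitz and has a uniformly bounded inverse at $x_0$. The inverse function theorem therefore gives $g$ on a ball of uniform radius, with $g'$ uniformly bounded and Lipschitz. As $g'$ has rank at most $d$, \eqref{eq:T} holds with a uniform $\Lambda$. This proves (a).

Using $G$ as a new variable in place of the coordinates in $F$ shows that the limit in (c) exists and is given by \eqref{eq:sigma}. The local measures thus agree on overlaps and define $\sigma$. It is non-zero because $\mu_F$ has full support.

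For (d), consider the part of $M$ where $|\det\partial_FG|\ge2c'$. By (a), distinct points of this part with the same $H_F$-component $u$ are at distance at least $\eta$. For small $\beta$, the sum of $e^{\beta\norm x^2}\omega$ over these points is therefore at most $Ce^{\beta\norm u^2}$. Integrate against $\mu_F$, apply Fernique's theorem, and sum over the finitely many $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
By Lemma \ref{lem:surface}(d), $Z$ is finite. We verify Condition \ref{cond} with
\[
c_\delta=\frac{\mu(B_\delta(0))}{Z\,\sigma(M)}\Big(\frac\theta{2\pi}\Big)^{d/2}.
\]
The functional $J$ is finite somewhere, since each chart maps $U\cap E_F$ into $M\cap E$.

(C1). If $B_\delta(x)$ meets $M$, use the chart at a point $x_0=z+g(z)$ of the intersection. By \eqref{eq:sigma} and Proposition \ref{prop:main}(b),
\[
\sigma(B_\delta(x))\le C\theta^{d/2}\mu(B_\delta(0))\exp\big(-D/3-\norm{g(z)}^2/4\lambda_1\big).
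\]
Since $\norm x\le C(1+\sqrt D+\norm{g(z)})$, the factor $e^{-\Phi}$ is absorbed as before. So under the hypothesis of (C1), both $D_n$ and the components $g(z_n)$ are bounded. The latter lie in a fixed finite-dimensional space, and \eqref{eq:lsc} gives (C1).

(C2) and (C3). As $M$ is closed, only $x\in M$ matters. Use the chart at $x=Tz$. For (C2), move its base point to $z_n\to z$ with $\norm{Tz_n-x_n}<\delta_n$, doubling $\Lambda$. Since $\omega$ is continuous, the proof of Theorem \ref{thm:T} applies, and the limiting value is
\[
e^{-\Phi(x)}\,(2\pi)^{d/2}\prod_{k\in F}\lambda_k^{1/2}\cdot\omega(z)\det(A^*A)^{-1/2}e^{-|z|_E^2/2}
=\frac{e^{-\Phi(x)-|x|_E^2/2}}{|\det\partial_FG(x)|\det(A^*A)^{1/2}}.
\]
Finally, $A^*A=\Id+g'^*g'$ and $g'=-(\partial_FG)^{-1}G'|_{H_F}$. Hence
\[
(\det\partial_FG)^2\det(A^*A)=(\det\partial_FG)^2\det(\Id+g'g'^*)=\det(G'G'^*),
\]
and the limiting value equals $e^{-J(x)}$.
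\end{proof}

\section{The Brownian threshold: Proof of Theorem \ref{thm:threshold}}\label{sec:threshold}

We now keep the centre of the ball fixed. If $J(x)=\infty$, then $\mu^y(B_\delta(x))/c_\delta\to0$ by (C2). Otherwise $x=Tz$ in a chart with $z\in E_F$, and Section \ref{sec:proofs} shows that
\begin{equation}\label{eq:fixed}
\frac{\mu^y(B_\delta(x))}{c_\delta}=e^{-J(x)}e^{-(D-|z|_E^2)/2}+o(1),\qquad D=\min_{h\in E_F}\big\{|h|_E^2+\theta\norm{A(h-z)+a}^2\big\}.
\end{equation}

\begin{lemma}\label{lem:scale}
If $k^2\lambda_k\to\ell\in[0,\infty)$, then $\theta\delta^4\to\pi^2\ell/4$. If $k^2\lambda_k\not\to0$, then $\limsup\theta\delta^4>0$.
\end{lemma}

\begin{proof}
We have $\sqrt\theta\,\delta^2=\sum_k\sqrt\theta\lambda_k/(1+\theta\lambda_k)$. Each term is increasing in $\lambda_k$ and at most $\theta^{-1/2}$. Comparison with Riemann sums gives the limit $\int_0^\infty\ell(s^2+\ell)^{-1}\rd s=\pi\sqrt\ell/2$. For the second claim, the sum is at least $k\sqrt{\lambda_k}/2$ when $\theta=1/\lambda_k$.
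\end{proof}

\begin{lemma}\label{lem:levy}
Let $x=Tz$ with $z\in E_F$. If $T$ is $C^2$ and $\Delta_LT(z)$ exists, then $a=\frac12\delta^2\Delta_LT(z)+o(\delta^2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:a}, $a=\EE R(w)$ for the Gaussian vector $w=A^+(\varrho(Az-a)+\zeta)-z$. Since $q(Az)\le|z|_E^2$ and $\theta\delta^2\to\infty$,
\[
\norm{\EE w}\le\Lambda\big(\norm{(\Id-\varrho)Az}+\norm a\big)\le C\big(\theta^{-1/2}|z|_E+\delta^2\big)=o(\delta).
\]
The covariance of $w$ is $\Sigma=(\Id+\theta Q_FA^*A)^{-1}Q_F$, and $\norm\Sigma\le\Lambda^2/\theta$. For $\Sigma_0=(\Id+\theta Q_F)^{-1}Q_F$ we have $\Sigma_0-\Sigma=\theta\Sigma(A^*A-\Id)\Sigma_0$. Hence $\norm{\Sigma-\Sigma_0}_1\le C/\theta=o(\delta^2)$.

It follows that $\EE\norm w^2\sim\delta^2$ and $\operatorname{Var}\norm w^2=o(\delta^4)$. Thus $\norm w^2/\delta^2\to1$ in $L^2$, and the cut-off in $R$ has an effect of order $o(\delta^2)$. Taylor's formula gives
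\[
a=\tfrac12\EE T''(z)(w,w)+o(\delta^2)=\frac{\delta^2}2\sum_{k\notin F}\frac{\rho_k}{\theta\delta^2}\,T''(z)(e_k,e_k)+o(\delta^2).
\]
The weights $\rho_k/(\theta\delta^2)$ decrease in $k$ and tend to zero uniformly, and their sum tends to $1$. Summation by parts writes the series as an average of Ces\`aro means whose length tends to infinity. It therefore converges to $\Delta_LT(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
(a) Taking $h=z$ in \eqref{eq:fixed} gives $D\le|z|_E^2+C\theta\delta^4$. By Lemma \ref{lem:scale} and \eqref{eq:lsc}, $D\to|z|_E^2$. Now apply \eqref{eq:fixed} and Proposition \ref{prop:shell}.

(c) We first check that $\kappa(x)=\operatorname{dist}(\Delta_LT(z),\operatorname{ran}A)$ also in the charts of Lemma \ref{lem:surface}. Differentiating $G\circ T=y$ twice gives
\[
\partial_FG\cdot g''(z)(e_k,e_k)=-G''(x)(Ae_k,Ae_k).
\]
Also $Ae_k-e_k=g'(z)e_k\to0$. So $\Delta_LT(z)$ exists, and $G'(x)\Delta_LT(z)=-\Delta_LG(x)$. Since $\operatorname{ran}A=\ker G'(x)$, the two definitions of $\kappa$ agree.

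Write $\Delta_LT(z)=Ab+n$ with $n\perp\operatorname{ran}A$, so that $\norm n=\kappa(x)$. The minimisers $h$ in \eqref{eq:fixed} satisfy $\liminf|h|_E\ge|z|_E$ along any sequence on which $D$ is bounded. Keeping only the normal component of $a$, Lemmas \ref{lem:scale} and \ref{lem:levy} give
\[
\liminf D\ge|z|_E^2+\frac{\pi^2\ell}{16}\norm n^2.
\]
For the matching upper bound, take $h=z-\frac12\delta^2\hat b$ with $\hat b\in E_F$, let $\delta\to0$, and then let $\hat b\to b$ in $H_F$. Both claims now follow from \eqref{eq:fixed} and Proposition \ref{prop:shell}.

(b) Let $\psi(u)=(1+\norm u^2)^{1/2}$. In the first setting take $Y=H\oplus\R$ and $Tu=(u,\psi(u))$. In the second take $y=0$ and $G(u)=\ip u{e_1}-\psi(u-\ip u{e_1}e_1)$, so that $M$ is the graph of $\psi$ over $H_{\{1\}}$. The assumptions are satisfied in both cases.

The vertex of the hyperboloid, which corresponds to $z=0$, is the only minimiser of $J$. There $\Delta_LT(0)$ is a unit normal vector. By Lemma \ref{lem:levy}, $D\ge(\frac14+o(1))\theta\delta^4$. By Lemma \ref{lem:scale}, \eqref{eq:fixed} and Proposition \ref{prop:shell}, the vertex is not a strong MAP estimator. No other point is one either, since strong MAP estimators minimise $J$.
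\end{proof}

\begin{remark}\label{rem:example}
Take $Tu=(u,\psi(u))$ as above, $\Phi=0$ and $\lambda_k=2/k^2$. Then $\Delta_L\psi=1/\psi$, and
\[
I(Tz)=\frac12|z|_E^2+\frac12\log\frac{1+2\norm z^2}{1+\norm z^2}+\frac{\pi^2}{16(1+2\norm z^2)}.
\]
Hence $I(T(te_1))-I(T0)=(\frac34-\frac{\pi^2}8)t^2+O(t^4)$, which is negative for small $t\ne0$. Every AMF converges to $T0$ by Theorem \ref{thm:T}, but $T0$ does not minimise the OM functional.
\end{remark}

\section{Necessity of the trace-class condition}\label{sec:nec}

A fixed linear change of variables only replaces one Gaussian measure by another. What matters is therefore how the metric $T'^*T'$ varies from point to point. Assumption \ref{ass:T} makes this variation trace class. The next result shows that no theory valid for all Gaussian measures can do with less.

\begin{proposition}\label{prop:nec}
Let $T\colon H\to Y$ be $C^1$ and bi-Lipschitz onto its image. Suppose that $T'(z_1)^*T'(z_1)-T'(z_2)^*T'(z_2)$ is not trace class. Then there is a non-degenerate centred Gaussian measure $\mu$ with $z_1,z_2\in E$ such that, for $\nu=T_\#\mu$,
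\[
\limsup_{\delta\searrow0}\Big|\log\frac{\nu(B_\delta(Tz_1))}{\nu(B_\delta(Tz_2))}\Big|=\infty.
\]
\end{proposition}

\begin{proof}
The inner products $g_i=\ip{T'(z_i)\cdot}{T'(z_i)\cdot}$ are equivalent to that of $H$. For a finite-dimensional subspace $V$, let $\Gamma(V)=\log\det(g_1|_V)-\log\det(g_2|_V)$.

The vectors orthogonal to $V$ for both $g_1$ and $g_2$ form a closed subspace of finite codimension. On it, $g_1=g_2(S\cdot,\cdot)$, where $S$ is positive and invertible and $S-\Id$ is not trace class. One of the spectral subspaces $\{S\ge1\}$ and $\{S\le1\}$ therefore contains finite-dimensional subspaces $W$ with $|\Gamma(W)|$ arbitrarily large. For these, $\Gamma(V\oplus W)=\Gamma(V)+\Gamma(W)$. We can thus choose finite-dimensional spaces $V_1\subset V_2\subset\cdots$ with dense union, with $z_1,z_2\in V_1$, and with $|\Gamma(V_n)|\to\infty$.

Let $\mu$ have variance $\varepsilon_n$ in each direction of $V_n\ominus V_{n-1}$, where $V_0=\{0\}$ and $\varepsilon_1=1$. Let $\mu_n$ be its marginal on $V_n$. For $T_\#\mu_n$, the logarithm of the ratio of ball masses tends to
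\[
\tfrac12\big(\norm{z_2}^2-\norm{z_1}^2-\Gamma(V_n)\big)
\]
as $\delta\searrow0$. Given $\varepsilon_1,\dots,\varepsilon_n$, choose $\delta_n<1/n$ at which the logarithm is within $1$ of this limit and both spheres are null sets. By weak continuity there is $\beta_n>0$ such that both masses under $T_\#\mu$ are within a factor $2$ of those under $T_\#\mu_n$, provided that $\sum_{j>n}\varepsilon_j\dim V_j\le\beta_n$. Choosing the $\varepsilon_j$ inductively, we meet all these requirements.
\end{proof}

Pointwise link functions act on tangent vectors by multiplication, and so typically violate the condition. For the exponential link, MAP estimators fail to exist for every prior and all data.

\begin{proposition}\label{prop:lognormal}
Let $X$ be $C([0,1]^n)$, or $H^s((0,1)^n)$ with $s>n/2$. Let $\mu$ be a non-degenerate centred Gaussian measure on $X$, let $\nu=\exp_\#\mu$, and let $\Phi$ be continuous with $Z<\infty$. Then for each $x\in\exp(X)$ there is $\hat x\in\exp(X)$ with
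\[
\limsup_{\delta\searrow0}\frac{\mu^y(B_\delta(\hat x))}{\mu^y(B_\delta(x))}=\infty.
\]
In particular, $\mu^y$ has no strong MAP estimator in the parameter space $\exp(X)$.
\end{proposition}

\begin{proof}
By the continuity of $\Phi$, it suffices to treat $\nu$. The images of continuous linear functionals under the covariance operator are dense in $X$. So there is $f\in X^*$ whose image $h$ is so close to the constant $-1$ that multiplication by $e^h$ has norm at most $\frac12$ on $X$. Put $\hat x=e^hx$ and $S_\delta=\exp^{-1}(B_\delta(x))$.

The map $\exp$ is injective and a local diffeomorphism, so $S_\delta\subset B_{C\delta}(\log x)$ for small $\delta$. Also $\exp(S_{2\delta}+h)\subset B_\delta(\hat x)$. The Cameron--Martin formula gives
\[
\nu(B_\delta(\hat x))\ge\int_{S_{2\delta}}e^{-f(u)-|h|_E^2/2}\,\mu(\rd u)\ge c\,\nu(B_{2\delta}(x)).
\]
Projecting onto $k$ linearly independent functionals shows that $0<\nu(B_\delta(x))=O(\delta^k)$ for every $k$. Hence $\nu(B_{2\delta}(x))/\nu(B_\delta(x))$ is unbounded as $\delta\searrow0$.
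\end{proof}

\section{Conclusion}

In Hilbert spaces, generalised MAP estimators obey the finite-dimensional rules for changing variables and for conditioning. The Jacobians are computed in the ambient geometry, and the change of variables has to be of trace-class type. Strong MAP estimators obey the same rules for all admissible maps exactly when $k^2\lambda_k\to0$. For rougher priors, curvature can move the centre of the heaviest ball away from the support by an amount that tends to zero but still affects the mass. The generalised notion of \citet{CHKP}, which was introduced for hard constraints, is thus needed even for smooth problems.

Our positive results use the Hilbert structure in Lemmas \ref{lem:convex} and \ref{lem:laplace}, and the injectivity of $T$ in Section \ref{sec:proofs}. We do not know what replaces the determinants in general Banach spaces, or for the non-injective maps that arise in hierarchical models.

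\appendix
\section{Gaussian and log-concave measures}\label{app}

\begin{enumerate}[label=(F\arabic*)]
\item A Gaussian measure $\gamma$ satisfies $\gamma(tA+(1-t)B)\ge\gamma(A)^t\gamma(B)^{1-t}$ for open convex sets $A,B$ and $0<t<1$ \citep{Borell}. Hence $s\mapsto\gamma\{V<s\}$ is log-concave for every continuous convex function $V$.

\item Let $\xi$ be a sequence of independent standard normal variables. A Hilbert-space-valued $C^1$ function satisfies $\EE\norm{f(\xi)-\EE f(\xi)}^2\le\EE\norm{f'(\xi)}_{\mathrm{HS}}^2$. A real function that is $\beta$-Lipschitz along $\ell^2$ satisfies $\mathbb P(|f(\xi)-\EE f(\xi)|>s)\le2e^{-s^2/2\beta^2}$. For these facts, Fernique's theorem and the Cameron--Martin formula, see \citet{Bogachev}.

\item Let $W$ have a log-concave density $f$ on $\R$ and standard deviation $s$. Then $\sup f\le1/s$ and $\mathbb P(|W-\EE W|>us)\le e^{1-u}$ \citep[Section 5]{LV}. Consequently, for a universal constant $C$, the inequality $\EE e^{tW}\,\EE e^{-tW}>2$ implies $\sup f\le C|t|$. If log-concave densities converge in law to the standard normal density, they converge uniformly \citep[Proposition 2]{CS}.

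\item The Fredholm determinant $S\mapsto\det(\Id+S)$ is continuous in trace norm, and $\det(\Id+AB)=\det(\Id+BA)$ when both products are trace class. If $S$ is trace class and self-adjoint operators $\Pi_n$ converge strongly to $\Id$, then $\Pi_nS\Pi_n\to S$ in trace norm \citep{Simon}.
\end{enumerate}

\end{document}
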